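\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{{\rm diam}}

\title{Positive Ricci Curvature on Irregular Graphs: Bounds on Order and Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we bound the order of a graph with positive Lin-Lu-Yau Ricci curvature in terms of its maximum degree $D$ alone. Gamlath, Liu, Lu, and Yuan conjectured that there are at most $C^D$ vertices. We prove this for all graphs with nonnegative sectional curvature in the sense of Ollivier, and in particular for all $\{C_3,C_5\}$-free graphs. For all $C_3$-free graphs we prove the bound $(\log D)^{O(D)}$. For irregular graphs the previous bound was $D^{O(D)}$, even in the bipartite case. We also show that every positively curved graph has diameter $O(D^{3/2}\sqrt{\log D})$, and we construct bipartite examples of diameter $\Omega(D\sqrt{\log D})$. Thus the linear Bonnet-Myers bound for regular graphs fails for irregular graphs.
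\end{abstract}

\section{Introduction}
A positive lower bound on Ricci curvature limits the size of a complete Riemannian manifold in two ways. The Bonnet-Myers theorem bounds its diameter, and Bishop's theorem bounds its volume. Ollivier \cite{Ollivier} defined a Ricci curvature for Markov chains and asked for a discrete volume comparison \cite[Problem L]{Survey}. We study both bounds for the variant of his curvature due to Lin, Lu, and Yau \cite{LLY}, with the maximum degree playing the role of the dimension.

Throughout, $G=(V,E)$ is a simple connected graph of maximum degree $D\geq 2$. We write $N(v)$ for the neighborhood of $v$, $N[v]=N(v)\cup\{v\}$, and $d_v=|N(v)|$. The graph distance is $d(u,v)$, and $[u,v]$ is the set of vertices on shortest $uv$-paths. The symbol $\log$ means $\log_2$, and all implied constants are absolute.

For $0\leq\alpha<1$, let $m_x^\alpha$ put mass $\alpha$ on $x$ and mass $(1-\alpha)/d_x$ on each neighbor of $x$. A {\em coupling} of two mass distributions is a nonnegative function $\sigma$ on $V\times V$ having them as marginals. The least value of $\sum\sigma(u,v)d(u,v)$ over all couplings is their transportation distance $W$. The {\em Lin-Lu-Yau curvature} of an edge $xy$ is
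\[\kappa(x,y)=\lim_{\alpha\to1}\frac{1-W(m_x^\alpha,m_y^\alpha)}{1-\alpha}.\]
We call $G$ {\em positively curved} if $\kappa(x,y)>0$ for every edge $xy$. Let $\Delta f(x)=\frac1{d_x}\sum_{u\in N(x)}(f(u)-f(x))$. We use the following two descriptions of $\kappa$.

\begin{theorem}[\cite{BCLMP,MW}]\label{thm:dual}
For every edge $xy$,
\[\kappa(x,y)=2-2W(m_x^{1/2},m_y^{1/2})=\min_f\big(\Delta f(x)-\Delta f(y)\big),\]
where $f$ ranges over the $1$-Lipschitz functions with $f(y)=f(x)+1$.
\end{theorem}

The discrete Bonnet-Myers theorem \cite{LLY,Ollivier} gives $\diam(G)\leq 2/\kappa_{\min}$, where $\kappa_{\min}>0$ is the least curvature of an edge. The regular graphs attaining this bound are now classified \cite{CKKLMP,DKLZ}. Li and Lu \cite{LiLu} studied the irregular ones by means of a curvature formula using integer-valued couplings. Their formula shows that $\kappa(x,y)$ is a multiple of $1/{\rm lcm}(d_x,d_y)$. So a positively curved regular graph has diameter at most $2D$ (see \cite{Brooks} for the improvement to $2D-2$), whereas in general one only gets
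\begin{equation}\label{eq:basic}
\kappa_{\min}\geq D^{-2}\quad\mbox{and}\quad \diam(G)\leq 2D^2.
\end{equation}

Gamlath, Liu, Lu, and Yuan \cite{GLLY} proved $|V|\leq 2^{2/\kappa_{\min}}$ for positively curved $\{C_3,C_5\}$-free graphs. They also proposed a Bishop-type bound that needs no lower bound on the curvature beyond its sign.

\begin{conjecture}[\cite{GLLY}]\label{conj}
There is a constant $C$ such that every positively curved graph of maximum degree $D$ has at most $C^D$ vertices.
\end{conjecture}

The closest results are the recent polynomial growth theorems of Bai, Cheng, and Hua \cite{BCH} and of Ding, Liu, and Zhou \cite{DLZ}.

\begin{theorem}[\cite{DLZ}]\label{thm:DLZ}
If $\kappa(x,y)\geq0$ for every edge $xy$, then every ball of integer radius $R$ has at most $\binom{R+2D-2}{2D-2}$ vertices.
\end{theorem}

For regular graphs, this gives Conjecture \ref{conj} at once. For irregular graphs, combining it with \eqref{eq:basic} gives
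\begin{equation}\label{eq:old}
|V|\leq\binom{2D^2+2D}{2D}\leq\big(e(D+1)\big)^{2D}.
\end{equation}
The sharper growth bound of \cite{BCH} for bipartite graphs also leads to $D^{O(D)}$.

Our first result uses Ollivier's discrete sectional curvature (see \cite{Survey,CMS}).

\begin{definition}
An edge $xy$ has {\em nonnegative sectional curvature} if, for some $\alpha\in[0,1)$, there is a coupling of $m_x^\alpha$ and $m_y^\alpha$ supported on pairs at distance at most $1$.
\end{definition}

\begin{theorem}\label{thm:main}
There is a constant $C$ such that $|V|\leq C^D$ for every positively curved graph whose edges all have nonnegative sectional curvature.
\end{theorem}

The sectional condition often follows from $\kappa>0$ (Lemma \ref{lem:hall}). In particular, we settle Conjecture \ref{conj} for the class of graphs studied in \cite{GLLY}.

\begin{corollary}\label{cor:main}
Conjecture \ref{conj} holds for $\{C_3,C_5\}$-free graphs, and hence for bipartite graphs. More generally, it holds for $C_3$-free graphs in which, for every edge $xy$ of a $5$-cycle, one of $d_x,d_y$ divides the other.
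\end{corollary}

The hypercubes show that exponential growth in $D$ is necessary. With no condition on the $5$-cycles, we lose only a factor $\log\log D$ in the exponent.

\begin{theorem}\label{thm:C3}
There is a constant $C$ such that every positively curved $C_3$-free graph with $D\geq3$ satisfies $|V|\leq(\log D)^{CD}$.
\end{theorem}

We do not prove Conjecture \ref{conj} for all graphs, and our constant is far from the value $\sqrt5$ suggested in \cite{GLLY}. By Theorem \ref{thm:DLZ}, the conjecture would follow from a bound $\diam(G)=O(D)$. Our last theorem improves \eqref{eq:basic}, and shows that no linear bound exists.

\begin{theorem}\label{thm:diam}
The following statements hold.
\begin{enumerate}
\item Every positively curved graph has diameter $O(D^{3/2}\sqrt{\log D})$. Under the hypotheses of Theorem \ref{thm:main}, the diameter is $O(D^{3/2})$.
\item There is $c>0$ such that, for all large $D$, some positively curved bipartite graph of maximum degree at most $D$ has diameter at least $cD\sqrt{\log D}$.
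\end{enumerate}
\end{theorem}

Our starting point is the method of \cite{BCH,DLZ}. One walks toward an unknown vertex, always taking the first neighbor that gets closer to it. At most $2D$ neighbors are ever rejected. The factor $\log D$ in the exponent of \eqref{eq:old} is the price of recording when the rejections occur. Our new ingredient is arithmetic. If a fraction with denominator $d_v$ decreases strictly but slowly as $v$ runs along a path, then consecutive degrees are seldom close to being in a simple ratio. A coupling across such an edge cannot balance a small set of neighbors. As a result, rejections come in batches when the neighbors are tried in a suitable random order.

In Section 2, we derive from curvature the monotone quantities that we need. Section 3 contains the arithmetic and the batching lemma. We prove Theorems \ref{thm:main} and \ref{thm:C3} in Section 4, and Theorem \ref{thm:diam} in Section 5.

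\section{Notation and Lemmas on Ricci Curvature}
In Sections 2--4, $G$ is positively curved, and we fix a root $o\in V$. For a vertex $v$ and a nonempty set $A\subseteq V$, put
\[T(v,A)=\{u\in N(v)\colon d(u,A)<d(v,A)\},\qquad p(v,A)=\frac{|T(v,A)|}{d_v}.\]
We omit the braces when $A$ is a singleton. The pair $(v,A)$ is a {\em state} if all vertices of $A$ are at the same distance from $v$, and $v\in[o,s]$ for every $s\in A$. In that case, for $\emptyset\neq A'\subseteq A$, the pair $(v,A')$ is also a state and $T(v,A')\subseteq T(v,A)$. We say that $A$ {\em lies ahead of} the ordered edge $vw$ if $(v,A)$ and $(w,A)$ are states and $w\in T(v,A)$.

Let $vw$ be an edge with $a=d_v$ and $b=d_w$. Consider a coupling $\sigma$ of $\frac{ab}{1-\alpha}m_v^\alpha$ and $\frac{ab}{1-\alpha}m_w^\alpha$. We view its support as a weighted bipartite graph between a {\em left} copy of $N[v]$ and a disjoint {\em right} copy of $N[w]$. Each left vertex in $N(v)$ has mass $b$, and each right vertex in $N(w)$ has mass $a$.

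We call $\sigma$ a {\em plan} if this bipartite graph is a forest. Mass can be shifted in either direction around any cycle of the support, as in \cite{LiLu}. Hence every coupling can be turned into a plan without enlarging its support or increasing its cost.

For a set $U$ of vertices of a plan, let $\partial U$ be the total mass of the edges with exactly one end in $U$. If $A$ lies ahead of $vw$, let $U_A$ consist of the left copy of $T(v,A)$ and the right copy of $T(w,A)$.

\begin{definition}
Let $\beta\colon V\to[0,1]$. The function $\psi(v,A)=p(v,A)-\beta(v)$ is a {\em potential} if every ordered edge $vw$ has a plan with the following property. Whenever $A$ lies ahead of $vw$, the {\em drop} $\xi(A)=\psi(v,A)-\psi(w,A)$ is nonnegative, and
\begin{equation}\label{eq:cut}
\partial(U_A\setminus U_{A'})\leq d_vd_w\big(\xi(A)+\xi(A')\big)\qquad\mbox{for all }\emptyset\neq A'\subseteq A.
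\end{equation}
\end{definition}

\begin{lemma}\label{lem:sec}
If all edges have nonnegative sectional curvature, then $p$ is a potential.
\end{lemma}
\begin{proof}
Take a plan $\sigma$ on $vw$ supported on pairs at distance at most $1$. If $y\in T(w,A)$ and $\sigma(u,y)>0$, then $d(u,A)\leq d(y,A)+1=d(v,A)-1$, so $u\in T(v,A)$. Thus all the mass of $T(w,A)$ comes from $T(v,A)$, and
\[0\leq\partial U_A=b|T(v,A)|-a|T(w,A)|=ab\,\xi(A).\]
Since $\partial(U_A\setminus U_{A'})\leq\partial U_A+\partial U_{A'}$, we get \eqref{eq:cut}.
\end{proof}

In the next two proofs, we define test functions only on $N(v)\cup N(w)$. This is enough, because a $1$-Lipschitz function on a subset of $V$ extends to $V$. If $G$ is $C_3$-free, then $N(v)$ and $N(w)$ are disjoint independent sets.

\begin{lemma}\label{lem:C3}
If $G$ is $C_3$-free, then $\psi(v,A)=p(v,A)-p(v,o)$ is a potential, and all its drops are strictly positive.
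\end{lemma}
\begin{proof}
Let $A$ lie ahead of $vw$. As $v$ and $w$ lie on geodesics from $o$ to each vertex of $A$, we have $T(v,A)\cap T(v,o)=T(w,A)\cap T(w,o)=\emptyset$. Define
\[f_A=\begin{cases}\mathbf 1_{T(v,A)}-\mathbf 1_{T(v,o)}&\mbox{on }N(v),\\
1+\mathbf 1_{T(w,A)}-\mathbf 1_{T(w,o)}&\mbox{on }N(w).\end{cases}\]
Then $f_A(v)=0$ and $f_A(w)=1$.

We check that $f_A$ is $1$-Lipschitz. Values within $N(v)$, or within $N(w)$, differ by at most $2$. For $u\in N(v)$ and $y\in N(w)$, we have $|f_A(y)-f_A(u)|\leq1$ except in the following two cases.
\begin{itemize}
\item If $y\in T(w,A)$ and $u\notin T(v,A)$, then comparing distances to $A$ gives $d(u,y)\geq2$.
\item If $u\in T(v,o)$ and $y\notin T(w,o)$, then comparing distances to $o$ gives $d(u,y)\geq2$.
\end{itemize}
The difference equals $3$ only when $u\in T(v,o)$ and $y\in T(w,A)$, and then $d(o,y)=d(o,u)+3$. So $f_A$ is $1$-Lipschitz, and Theorem \ref{thm:dual} gives $\xi(A)=\Delta f_A(v)-\Delta f_A(w)\geq\kappa(v,w)>0$.

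Let $\sigma$ be an optimal plan with $\alpha=\frac12$. Its cost is $ab(2-\kappa(v,w))$, while $\sum\sigma(u,y)(f_A(y)-f_A(u))=ab(2-\xi(A))$. This yields a quantitative form of the complementary slackness used in \cite{LiLu}:
\[\sum_{u,y}\sigma(u,y)\big(d(u,y)-f_A(y)+f_A(u)\big)\leq ab\,\xi(A).\]
Each bracket is a nonnegative integer, and the same statements hold for $A'$. On the vertices of the plan, $f_A-f_{A'}$ is the indicator of $U_A\setminus U_{A'}$. So an edge leaving this set has a positive bracket for $A$ or for $A'$. This proves \eqref{eq:cut}.
\end{proof}

The next lemma reduces Corollary \ref{cor:main} to Theorem \ref{thm:main}. Related inequalities appear in \cite{GLLY,BCH}.

\begin{lemma}\label{lem:hall}
Let $G$ be $C_3$-free. If the edge $vw$ lies in no $5$-cycle, or if $d_v$ divides $d_w$, then $vw$ has nonnegative sectional curvature.
\end{lemma}
\begin{proof}
Take $\alpha=0$. For $\emptyset\neq Y\subseteq N(w)$, let $X$ be the set of vertices of $N(v)$ with a neighbor in $Y$. By the weighted Hall theorem, it suffices to show $|X|/d_v\geq|Y|/d_w$. This is clear if $v\in Y$, so assume $v\notin Y$. Note that $w\in X$.

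If $vw$ lies in no $5$-cycle, then $N(v)\setminus X$ and $Y$ are at distance at least $3$. Let $f$ take the values $-1,1,0,2$ on $N(v)\setminus X$, $X$, $N(w)\setminus Y$, $Y$, respectively. Then $f$ is $1$-Lipschitz, so $0<\kappa(v,w)\leq 2(|X|/d_v-|Y|/d_w)$.

If $d_v$ divides $d_w$, let $f$ be $0$ on $\{v\}\cup(N(v)\setminus X)$, $2$ on $Y$, and $1$ elsewhere. Then $f$ is $1$-Lipschitz, so $|X|/d_v>(|Y|-1)/d_w$. As $|X|d_w/d_v$ is an integer, it is at least $|Y|$.
\end{proof}

\section{Lemmas on rigid edges}
\begin{definition}
Let $K\geq2$ be an integer and let $Q>0$. A pair $(a,b)$ of positive integers is {\em $(K,Q)$-rigid} if $|bx-ay|>Q$ for all integers $x\geq0$ and $0\leq y<K$ that are not both zero.
\end{definition}

Write $\|t\|$ for the distance from $t$ to the nearest integer.

\begin{lemma}\label{lem:arith}
Let $g,h$ be integers with $\delta=\frac ga-\frac hb>0$. If $(a,b)$ is not $(K,Q)$-rigid, then either $Ka\delta\geq1$, or $\|qh/b\|\leq Ka\delta$ for some integer $1\leq q\leq Q$.
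\end{lemma}
\begin{proof}
Take $x,y$ violating rigidity. We have
\[(bx-ay)\frac hb=xh-yg+ya\delta.\]
If $bx\neq ay$, take $q=|bx-ay|$. Otherwise $y\geq1$, and $ya\delta$ is a positive integer.
\end{proof}

\begin{lemma}\label{lem:few}
Suppose $(\log D)^2\leq K\leq D$, $\eta\geq2/D$, and $Q=2K^2/\eta$. Let $\rho_0>\rho_1>\cdots>\rho_n$ lie in $[0,\min\{\eta,1\}]$, where $\rho_i$ is a multiple of $1/d_i$ and $d_i\leq D$. Then all but $O(K^5D)$ of the pairs $(d_{i-1},d_i)$ are $(K,Q)$-rigid.
\end{lemma}
\begin{proof}
Let $\delta_i=\rho_{i-1}-\rho_i$. At most $KD$ indices satisfy $KD\delta_i\geq1$. By Lemma \ref{lem:arith}, every other non-rigid index satisfies
\begin{equation}\label{eq:near}
\delta_i\geq\frac{q}{KD}\Big|\rho_i-\frac uq\Big|
\end{equation}
for some integers $1\leq q\leq Q$ and $0\leq u\leq\min\{q,2K^2+1\}$.

Fix $q$ and $u$, and put $t=u/q$ and $\theta=q/(KD)$. At most two indices have $\rho_i\leq t\leq\rho_{i-1}$. At any other index satisfying \eqref{eq:near}, the distance to $t$ changes by a factor of at least $1+\theta$. On either side of $t$, this distance is monotone in $i$ and lies in $[1/(qD),1]$. So \eqref{eq:near} holds for at most $2+2(1+KD/q)\ln(qD)$ indices. Since $Q\leq K^2D\leq D^3$, summing over $q$ and $u$ gives $O(K^4D\log D)=O(K^5D)$.
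\end{proof}

The following lemma is the main step. It says that, across a rigid edge, a set with small boundary is largely made of blocks that are fixed in advance.

\begin{lemma}\label{lem:block}
Let $\sigma$ be a plan on an edge $vw$, where $(d_v,d_w)$ is $(K,Q)$-rigid, and let $\emptyset\neq P\subseteq N(w)$. There is a random ordering of $P$ with the following property. Let $U$ be any set of left vertices in $N(v)$ and right vertices in $P$, and let $r$ be the length of the longest initial segment of the ordering contained in $U$. Then
\[\Pr(r>0)\leq\frac{2\,\E r}{K}+\frac{34K\,\partial U}{Q|P|}.\]
\end{lemma}
\begin{proof}
Call an edge of the plan {\em heavy} if its mass exceeds $Q/4$. Consider a component of the forest of heavy edges that has at least $K$ right vertices in $N(w)$. List these vertices in the order of their first visits in a depth-first traversal, and cut the list into consecutive {\em blocks} of sizes between $K$ and $2K$. Do this for every such component.

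To order $P$, choose its first vertex uniformly at random. Next list the other vertices of $P$ in the block of that vertex, if it has one, and then the rest of $P$.

Let $n$ be the number of right vertices of $U$, and let $n_0$ be the total size of the blocks contained in $U$. Then $\Pr(r>0)=n/|P|$ and $n_0/|P|\leq\Pr(r\geq K)\leq\E r/K$. So it suffices to prove
\begin{equation}\label{eq:block}
n\leq2n_0+34K\,\partial U/Q.
\end{equation}

Suppose a block meets both $U$ and its complement. Then the part of the traversal from its first vertex to its last crosses a heavy edge leaving $U$. There are at most $4\partial U/Q$ such edges, and each is traversed twice. Hence these mixed blocks contain at most $16K\,\partial U/Q$ vertices in total.

Split $U$ into {\em pieces}, namely the components of the heavy forest induced on $U$. A piece is {\em large} if it has at least $K$ right vertices, and {\em small} otherwise. Suppose there are $S$ small pieces and $B$ large ones, and that the large ones have $n_1$ right vertices altogether. Each of these $n_1$ vertices lies in a block, so
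\[KB\leq n_1\leq n_0+16K\,\partial U/Q.\]

Consider a small piece with $x$ left and $y$ right vertices. The edges leaving it have total mass at least $|d_wx-d_vy|>Q$. Each of them either leaves $U$, or is a non-heavy edge joining two pieces. Because the plan is a forest, there are at most $S+B$ edges of the second kind. Therefore
\[QS\leq\partial U+2\cdot\frac Q4(S+B),\]
that is, $S\leq B+2\partial U/Q$. It follows that $n\leq n_1+KS\leq2n_1+2K\,\partial U/Q$, which gives \eqref{eq:block}.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:C3}}
\subsection{A randomized search}
Fix a potential $\psi$ together with its plans, a state $(v_0,A_0)$, and a {\em target} $s\in A_0$. We use a randomized form of the procedure in \cite{BCH,DLZ}.

Suppose that we have reached a state $(v_i,A_i)$ with $s\in A_i$ and $v_i\neq s$. At step $i$, we order the set $P_i=T(v_i,A_i)$. Let $v_{i+1}$ be the first vertex of the ordering that lies in $T(v_i,s)$, and let $r_i$ be the number of vertices before it. Let $A_{i+1}$ be the set of targets in $A_i$ that would have produced the same $r_i$.

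The ordering may be random, but its distribution must depend only on the {\em history} $(v_0,A_0),\ldots,(v_i,A_i)$. We stop at a time $t$ determined by the history, at the latest when $v_t=s$.

Write $p_i=p(v_i,A_i)$ and $\psi_i=\psi(v_i,A_i)$. Both $A_i$ and $\{s\}$ lie ahead of $v_{i-1}v_i$. Denote their drops by $\xi_i$ and $\varepsilon_i$, respectively. The $r_i$ rejected vertices lie in $T(v_i,A_i)\setminus T(v_i,A_{i+1})$, so
\begin{equation}\label{eq:psi}
\psi_i-\psi_{i+1}\geq\frac{r_i}D+\xi_{i+1}.
\end{equation}
Since $|\psi|\leq1$, telescoping gives
\begin{equation}\label{eq:budget}
\sum_i r_i\leq D(\psi_0-\psi_t)\leq2D,\qquad\sum_i\xi_i\leq2,\qquad\sum_i\varepsilon_i\leq2.
\end{equation}

If $i\geq1$ and $(d_{v_{i-1}},d_{v_i})$ is $(K,K^2/p_i)$-rigid, we may order $P_i$ by Lemma \ref{lem:block}, using the plan on $v_{i-1}v_i$ and $Q=K^2/p_i$. A step at which we do so is called a {\em $K$-step}.

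\begin{lemma}\label{lem:rare}
For each $K$ and each target, the expected number of $K$-steps with $r_i>0$ is at most $140D/K$.
\end{lemma}
\begin{proof}
At a $K$-step, apply Lemma \ref{lem:block} to $U=U_{A_i}\setminus U_{\{s\}}$, for which $r=r_i$. We have $Q|P_i|=K^2d_{v_i}$. By \eqref{eq:cut}, conditionally on the history,
\[\Pr(r_i>0)\leq\frac{2\,\E r_i}K+\frac{34D(\xi_i+\varepsilon_i)}K.\]
Sum over the $K$-steps, take expectations, and use \eqref{eq:budget}.
\end{proof}

The next lemma is a form of Kraft's inequality.

\begin{lemma}\label{lem:kraft}
Give each step $i$ a weight $\omega_i\in(0,\frac12]$ determined by the history, and put
\[c(s)=\sum_{i<t}(2\omega_i+r_i)+\sum_{i<t\colon r_i>0}\log\frac1{\omega_i}.\]
Then $\log|A_0|\leq\max_{s\in A_0}\E\big(c(s)+\log|A_t|\big)$.
\end{lemma}
\begin{proof}
Sample in advance an independent ordering for every possible history, and fix the outcome. The sequence $r_0,r_1,\ldots$ then determines the history, and $A_t$ is exactly the set of targets that give the same sequence as $s$.

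At step $i$, assign probability $1-\omega_i$ to the value $r_i=0$, and probability $\omega_i2^{-r}$ to each value $r\geq1$. As $1-\omega_i\geq2^{-2\omega_i}$, the sequence of $s$ receives probability at least $2^{-c(s)}$. No complete sequence is a prefix of another, so $\sum_{s\in A_0}2^{-c(s)}/|A_t|\leq1$. By convexity, $\log|A_0|$ is at most the average of $c(s)+\log|A_t|$ over $s\in A_0$. Now take expectations.
\end{proof}

\subsection{Graphs with nonnegative sectional curvature}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Use the potential $\psi=p$ from Lemma \ref{lem:sec}. Let $v_0=o$, let $A_0$ be a sphere about $o$, and run the search until it reaches the target. Put
\[F_i=-d(\cdot,A_i),\qquad x_i=\Delta F_i(v_i),\qquad\delta_i=\Delta F_i(v_{i-1})-\Delta F_i(v_i)\quad(i\geq1).\]
By Theorem \ref{thm:dual} and \eqref{eq:basic}, we have $\delta_i\geq D^{-2}$. Moreover $F_{i+1}\leq F_i$, with equality at $v_i$ and a difference of at least $1$ at each rejected vertex. Therefore
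\begin{equation}\label{eq:x}
x_i-x_{i+1}\geq\frac{r_i}D+\delta_{i+1}.
\end{equation}
Since $|x_i|\leq1$, we get $\sum_i\delta_i\leq2$.

Let the {\em level} $j_i$ of step $i$ be the largest $j\geq1$ with $D\delta_i\leq2^{-7j}$. Put $j_i=0$ if there is no such $j$, or if $i=0$. Set $\omega_i=2^{-7(j_i+1)}$. Then $\omega_i<D\delta_i$ for $i\geq1$, and so $\sum_i2\omega_i\leq5D$.

For $j\geq1$ and $K=2^j$, define
\[Z_K=\{x\in[-1,1]\colon\|qx\|\leq K^{-6}\mbox{ for some integer }1\leq q\leq K^3\}.\]
Suppose that step $i$ has level $j$, $p_i\geq1/K$, and $x_i\notin Z_K$. Apply Lemma \ref{lem:arith} to the fractions $\Delta F_i(v_{i-1})$ and $x_i$. Since $KD\delta_i\leq K^{-6}$, the pair $(d_{v_{i-1}},d_{v_i})$ is $(K,K^3)$-rigid. As $K^2/p_i\leq K^3$, we may make step $i$ a $K$-step, and we do so. At all other steps, we use a fixed ordering.

Let $n_j$ be the number of steps of level $j$ with $r_i>0$. For $j\geq1$, each such step is of one of three types.
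\begin{enumerate}
\item $p_i<1/K$. By \eqref{eq:psi}, the nonnegative quantity $p_i$ never increases, and it falls by at least $1/D$ whenever $r_i>0$. So there are at most $D/K$ steps of this type.
\item $x_i\in Z_K$. By \eqref{eq:x}, the values $x_i$ at these steps are at least $1/D$ apart. The set $Z_K$ is a union of at most $\sum_{q\leq K^3}(2q+1)\leq2K^6$ intervals, of total length at most $4K^{-3}$. If level $j$ occurs at all, then $D\geq K^7$, because $\delta_i\geq D^{-2}$. So there are at most $2K^6+4D/K^3\leq3D/K$ steps of this type.
\item The step is a $K$-step. By Lemma \ref{lem:rare}, the expected number of these is at most $140D/K$.
\end{enumerate}
Thus $\E n_j\leq144D/2^j$. Together with \eqref{eq:budget}, this gives
\[\E c(s)\leq5D+2D+14D+7\sum_{j\geq1}j\,\E n_j\leq2037D.\]
Since $|A_t|=1$, Lemma \ref{lem:kraft} shows that each sphere about $o$ has at most $2^{2037D}$ vertices. By \eqref{eq:basic} there are at most $2D^2+1$ spheres, so $|V|\leq2^{2100D}$.
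\end{proof}

\subsection{$C_3$-free graphs}
In a $C_3$-free graph $p_i$ can increase, so the bound on steps of the first type is no longer available. We compensate by finding a decreasing sequence of fractions that are as small as $p_i$. These force a stronger form of rigidity.

\begin{lemma}\label{lem:trunc}
Let $G$ be $C_3$-free, and let $(v,A)$ be a state with $A\neq\{v\}$. There are a state $(v,A')$ and a function $\rho$ with the following properties.
\begin{enumerate}
\item $|A'|\geq|A|/(2D^3)$ and $T(v,A')\subseteq T(v,A)$.
\item Along every geodesic from $v$ to a vertex of $A'$, the value $\rho(u)$ is a multiple of $1/d_u$, lies in $(0,p(v,A)]$, and strictly decreases.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $I=\bigcup_{s\in A}[v,s]$, divided into layers by the distance from $v$. For $u\in I$, put $A_u=\{s\in A\colon u\in[v,s]\}$ and
\[\rho(u)=p(u,A_u)-p(u,v).\]
The sets $T(u,A_u)$ and $T(u,v)$ consist of the neighbors of $u$ in the next and the previous layer of $I$, respectively. Counting each edge between layers from both ends, we get $\sum_{u\in I}d_u\rho(u)=0$.

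Each vertex of $A$ contributes at most $-1$ to this sum, and no vertex contributes more than $D$. So at least $|A|/D$ vertices have $\rho>0$. By \eqref{eq:basic} they occupy at most $2D^2$ layers. Let $A'$ be a largest set of them lying in one layer. Then $(v,A')$ is a state satisfying Item 1.

Let $uu'$ be an edge from a layer of $I$ to the next. Then $A_{u'}\subseteq A_u$. Lemma \ref{lem:C3}, applied with $v$ as the root, gives
\[\rho(u)\geq p(u,A_{u'})-p(u,v)>\rho(u').\]
Geodesics from $v$ to $A'$ stay in $I$, and $\rho(v)=p(v,A)$. Item 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C3}]
By \eqref{eq:old} we may assume that $D$ is large. Use the potential $\psi$ from Lemma \ref{lem:C3}. Put $\lambda=\lceil\log D\rceil$, $K=\lambda^2$, and $\Theta=1+6\log K$. We claim that, for some absolute constant $C_1$ and all $k\geq0$, every state with $p(v,A)<2^k/D$ satisfies
\begin{equation}\label{eq:ind}
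\log|A|\leq\Theta D\big(1+\psi(v,A)\big)+\frac{C_1kD}{\lambda}.
\end{equation}
We use induction on $k$. The claim is clear when $A=\{v\}$, and this covers the case $k=0$. So let $k\geq1$, $\eta=2^k/D$, and $A\neq\{v\}$.

Take $A'$ and $\rho$ from Lemma \ref{lem:trunc}. Run the search from $(v,A')$, and stop at the first time $t$ with $p_t<\eta/2$. Call step $i$ {\em rigid} if $i\geq1$ and $(d_{v_{i-1}},d_{v_i})$ is $(K,2K^2/\eta)$-rigid. Since $p_i\geq\eta/2$ for $i<t$, we can make every rigid step a $K$-step. Give the rigid steps weight $D^{-2}$. At the other steps, use a fixed ordering and weight $K^{-6}$.

There are at most $2D^2$ steps. By Lemma \ref{lem:few}, applied to the sequence $\rho(v_i)$, only $O(K^5D)$ of them are not rigid. Hence $\sum_i\omega_i=O(D/K)$. By \eqref{eq:budget} and Lemma \ref{lem:rare},
\begin{align*}
\E c(s)&\leq O(D/K)+\Theta\,\E\sum_i r_i+2\lambda\cdot\frac{140D}K\\
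&\leq\Theta D\,\E(\psi_0-\psi_t)+O(D/\lambda).
\end{align*}
The induction hypothesis applies to $(v_t,A_t)$, so Lemma \ref{lem:kraft} gives
\[\log|A'|\leq\Theta D(1+\psi_0)+\frac{C_1(k-1)D}\lambda+O(D/\lambda),\]
where the implied constant does not depend on $C_1$. We also have $\psi_0=\psi(v,A')\leq\psi(v,A)$ and $\log|A|\leq\log|A'|+\log(2D^3)$. This proves \eqref{eq:ind} for a large enough $C_1$.

Finally, apply \eqref{eq:ind} with $k=\lambda+1$ to each sphere about $o$. We obtain $\log|V|\leq2\Theta D+O(D)=O(D\log\log D)$.
\end{proof}

\section{The diameter of positively curved graphs}
The upper bound combines the order bounds with Ollivier's concentration argument \cite{Ollivier} (see also \cite{JMR}), which we recall.

\begin{proof}[Proof of Item 1 of Theorem \ref{thm:diam}]
Let $\kappa=\kappa_{\min}$, and let $d(x,y)=L=\diam(G)$. Put $f=d(x,\cdot)$ and $M=I+\frac12\Delta$. By Theorem \ref{thm:dual}, the function $M^jf$ is $(1-\kappa/2)^j$-Lipschitz.

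For an $\ell$-Lipschitz function $g$, Hoeffding's lemma gives $Me^{\theta g}\leq\exp(\theta Mg+\theta^2\ell^2/2)$. Iterating, and using $\sum_j(1-\kappa/2)^{2j}\leq2/\kappa$, we get $M^ne^{\theta f}\leq\exp(\theta M^nf+\theta^2/\kappa)$. Letting $n\to\infty$ yields
\[\sum_{z\in V}\pi(z)e^{\theta(f(z)-\bar f)}\leq e^{\theta^2/\kappa},\]
where $\pi(z)=d_z/(2|E|)$ and $\bar f$ is the mean of $f$ under $\pi$.

Some $z\in\{x,y\}$ has $|f(z)-\bar f|\geq L/2$. Taking $\theta=\pm\kappa L/4$, we find $1/(D|V|)\leq\pi(z)\leq e^{-\kappa L^2/16}$. By \eqref{eq:basic},
\[L\leq4D\sqrt{\ln(D|V|)}.\]
The two bounds now follow from \eqref{eq:old} and Theorem \ref{thm:main}.
\end{proof}

\subsection{Construction of graphs with superlinear diameter}
We build a layered graph in which the ratio of up-degree to down-degree decreases through a Farey sequence. Let $n$ be large, and put $k=\lfloor\sqrt{\ln n}/10\rfloor$.

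\medskip\noindent{\bf The layers.}
Consider the reduced fractions $a/b\in(0,k/n]$ with $b\leq n$. They satisfy $a\leq k$ and $b\geq n/k$, so there are at most $kn$ of them. The coprime pairs with $a\leq k/2$ and $n/2<b\leq n$ already supply $(6/\pi^2-o(1))kn/4\geq kn/8$ of them. List the fractions in decreasing order and group them into consecutive pairs, discarding the last fraction if necessary. Number the pairs $0,1,\ldots,R$. Then $R\geq kn/20$.

Set $e_0=\lceil n^{2.01}\rceil$. Suppose $e_i\geq n^2$ is defined, and let $a/b,a'/b'$ be the $i$-th pair. Consecutive Farey fractions have coprime denominators, so $e_i=xb+x'b'$ for some nonnegative integers $x,x'$.

Let the layer $L_i$ consist of $x$ vertices of {\em type} $a/b$ and $x'$ vertices of type $a'/b'$. A vertex of type $a/b$ is prescribed $b$ neighbors in $L_{i-1}$ and $a+b$ neighbors in $L_{i+1}$. Prescriptions involving $L_{-1}$ or $L_{R+1}$ are ignored. Put $e_{i+1}=x(a+b)+x'(a'+b')$, so that $L_i$ and $L_{i+1}$ prescribe the same number of edges between them.

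Since $e_i\leq e_{i+1}\leq(1+k/n)e_i$, we have $e_i\leq e^{k^2}e_0\leq2n^{2.02}$. Hence
\[n^{1.01}\leq|L_i|\leq n^{1.03}.\]

\medskip\noindent{\bf The edges.}
First join each pair of vertices in consecutive layers independently with probability $n^{-0.04}$. By the Chernoff bound and the union bound, with high probability each vertex has at most $2n^{0.99}<n/(2k)$ neighbors in each adjacent layer, and the following properties hold.
\begin{description}
\item[(P1)] Any two vertices of $L_{j-1}\cup L_{j+1}$ have at least $n^{0.9}$ common neighbors in $L_j$.
\item[(P2)] Any two sets of at least $n^{0.1}$ vertices in consecutive layers are joined by an edge.
\end{description}
Indeed, the expected number of common neighbors in (P1) is at least $n^{0.93}$. For (P2), there are $\exp(O(n^{0.1}\log n))$ pairs of sets of size $\lceil n^{0.1}\rceil$, and each fails with probability at most $\exp(-n^{0.16})$. Fix such an outcome. Both properties survive the addition of edges.

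Between $L_i$ and $L_{i+1}$, add a largest set $F$ of new edges that exceeds no prescribed degree. Suppose some prescription is unmet. Then there are deficient vertices $u\in L_i$ and $u'\in L_{i+1}$. By maximality, every deficient vertex of $L_{i+1}$ is adjacent to $u$. Thus
\[|F|\geq(n^{1.01}-2n)\frac n{2k}>8n^2.\]
At most $8n^2$ edges of $F$ contain a neighbor of $u$ or of $u'$. So some $zz'\in F$, with $z\in L_i$, has $z'\notin N(u)$ and $z\notin N(u')$. Replacing $zz'$ by $uz'$ and $zu'$ enlarges $F$, a contradiction.

We obtain a connected bipartite graph $G$ with the prescribed degrees. All its degrees lie between $n/k$ and $3n$, and $\diam(G)\geq R\geq kn/20$.

\begin{proof}[Proof of Item 2 of Theorem \ref{thm:diam}]
Take $n=\lfloor D/3\rfloor$. It remains to show that $\kappa(v,w)>0$ for every edge with $v\in L_i$ and $w\in L_{i+1}$.

The minimum in Theorem \ref{thm:dual} is attained at an extreme point $f$ of the polytope of $1$-Lipschitz functions with $f(v)=0$ and $f(w)=1$. The edges on which $f$ changes by exactly $1$ form a connected spanning subgraph, since otherwise $f$ could be shifted both ways on a component avoiding $vw$. As $G$ is bipartite, $f$ therefore changes by exactly $1$ on every edge.

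Let $X=\{u\in N(v)\colon f(u)=-1\}$ and $Y=\{y\in N(w)\colon f(y)=2\}$. No edge joins $X$ to $Y$, and
\[\kappa(v,w)=2(1-\Sigma),\qquad\mbox{where }\Sigma=\frac{|X|}{d_v}+\frac{|Y|}{d_w}.\]
Suppose $\Sigma\geq1$. Since $w\notin X$ and $v\notin Y$, both sets are nonempty.

By (P1), a vertex of $Y$ shares at least $n^{0.9}$ neighbors with $v$, and none of them is in $X$. So $|Y|\geq d_wn^{0.9}/d_v>2n^{0.1}$. Likewise $|X|>2n^{0.1}$. Thus each of $X\subseteq L_{i-1}\cup L_{i+1}$ and $Y\subseteq L_i\cup L_{i+2}$ has at least $n^{0.1}$ vertices in some layer. By (P2), both $X\cap L_{i+1}$ and $Y\cap L_i$ have fewer than $n^{0.1}$ vertices. In particular, the layers $L_{i-1}$ and $L_{i+2}$ exist.

The two small parts contribute at most $2kn^{-0.9}$ to $\Sigma$. If $Y\cap L_i\neq\emptyset$, then by (P1) the set $X$ misses at least $n^{0.9}$ vertices of $N(v)\cap L_{i-1}$. If $X\cap L_{i+1}\neq\emptyset$, then $Y$ misses at least $n^{0.9}$ vertices of $N(w)\cap L_{i+2}$. Either loss is at least $n^{-0.1}/3$, which exceeds $2kn^{-0.9}$. Let $t_v>t_w$ be the types of $v$ and $w$. In all cases,
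\[\Sigma\leq\frac{|N(v)\cap L_{i-1}|}{d_v}+\frac{|N(w)\cap L_{i+2}|}{d_w}=1+\frac1{2+t_v}-\frac1{2+t_w}<1.\]
This contradiction completes the proof.
\end{proof}

Theorem \ref{thm:diam} leaves a gap, and we close with the resulting question.

\begin{problem}
Determine the order of magnitude of the largest diameter of a positively curved graph of maximum degree $D$. Is it at least $D^{1+c}$ for some $c>0$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BCH} S. Bai, H. Cheng, and B. Hua. Bounded-degree graphs with nonnegative Ollivier-Ricci curvature have polynomial volume growth. arXiv:2612.08697, 2026.
\bibitem{BCLMP} D. P. Bourne, D. Cushing, S. Liu, F. M\"unch, and N. Peyerimhoff. Ollivier-Ricci idleness functions of graphs. {\em SIAM J. Discrete Math.}, 32:1408--1424, 2018.
\bibitem{Brooks} G. Brooks, N. Johnson, W. Linz, X. Liu, L. Lu, and W. Vaughn. On the classification of regular graphs with positive Lin-Lu-Yau curvature. arXiv:2609.08903, 2026.
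\bibitem{CMS} P. Caputo, F. M\"unch, and J. Salez. Entropy and curvature: beyond the Peres-Tetali conjecture. {\em Trans. Amer. Math. Soc.}, 378, 2025.
\bibitem{CKKLMP} D. Cushing, S. Kamtue, J. Koolen, S. Liu, F. M\"unch, and N. Peyerimhoff. Rigidity of the Bonnet-Myers inequality for graphs with respect to Ollivier Ricci curvature. {\em Adv. Math.}, 369:107188, 2020.
\bibitem{DKLZ} Y. Ding, S. Kamtue, S. Liu, and C. Zhou. Regular Bonnet-Myers sharp graphs are self-centered. arXiv:2612.15186, 2026.
\bibitem{DLZ} Y. Ding, S. Liu, and C. Zhou. A short proof of polynomial growth under nonnegative Ollivier-Ricci curvature. arXiv:2612.15157, 2026.
\bibitem{GLLY} E. G. K. M. Gamlath, X. Liu, L. Lu, and X. Yuan. A tight bound on $\{C_3,C_5\}$-free connected graphs with positive Lin-Lu-Yau Ricci curvature. arXiv:2312.16593.
\bibitem{JMR} J. Jost, F. M\"unch, and C. Rose. Liouville property and non-negative Ollivier curvature on graphs. arXiv:1903.10796, 2019.
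\bibitem{LiLu} Y. Li and L. Lu. Ricci curvature formula: applications to Bonnet-Myers sharp irregular graphs. arXiv:2409.15667, 2024.
\bibitem{LLY} Y. Lin, L. Lu, and S.-T. Yau. Ricci curvature of graphs. {\em Tohoku Math. J.}, 63:605--627, 2011.
\bibitem{MW} F. M\"unch and R. K. Wojciechowski. Ollivier Ricci curvature for general graph Laplacians: heat equation, Laplacian comparison, non-explosion and diameter bounds. {\em Adv. Math.}, 356:106759, 2019.
\bibitem{Ollivier} Y. Ollivier. Ricci curvature of Markov chains on metric spaces. {\em J. Funct. Anal.}, 256:810--864, 2009.
\bibitem{Survey} Y. Ollivier. A survey of Ricci curvature for metric spaces and Markov chains. {\em Adv. Stud. Pure Math.}, 57:343--381, 2010.
\end{thebibliography}
\end{document}
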